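\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\uu}{\mathbf u}
\newcommand{\ind}{\mathbf 1}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
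\newcommand{\nb}{\jb{\nabla}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Gibbs dynamics for the Zakharov-Yukawa system]
{A deterministic approach to invariant Gibbs dynamics for the two-dimensional Zakharov-Yukawa system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seong's theorem that the Zakharov-Yukawa system on $\T^2$, with coupling $\nb^{2\g}$ and $0\le\g<\frac13$, is almost surely globally well-posed and preserves its Gibbs measure. The original proof relies on random tensor estimates. We show that the local theory needs no randomness: the system is locally well-posed in a Banach space that carries the measure. The main input is Jarn\'ik's bound for the number of vertices of a convex lattice polygon, whose exponent $\frac23$ gives the threshold $\g=\frac13$. We also construct the Gibbs measure for all $0\le \g<1$ without a variational formula, and we correct the original statements at the zero frequency.
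\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Zakharov-Yukawa system}
We study the renormalized Zakharov-Yukawa system on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{ZY}
\begin{cases}
i\dt u+\Delta u=\ld uw,\\
\dt^2w+(1-\Delta)w=-\ld\nb^{2\g}\NN(u),\\
(u,w,\dt w)|_{t=0}=(u_0,w_0,w_1).
\end{cases}
\end{equation}
Here $u$ is complex, $w$ is real, $\ld\in\R$, and $\NN(u)$ is a renormalization of $|u|^2$, defined as follows. Give $\T^2$ total mass one, and write $[f]=\int_{\T^2}f\,dx$ and $\PP f=f-[f]$. Let $\pi_N$ project onto the frequencies $|n|\le N$, and let $u_N=\pi_Nu$. For a fixed $\theta\in\{0,1\}$, set
\[
\sigma_N=\sum_{|n|\le N}\jb n^{-2},\qquad m_N(u)=\|u_N\|_{L^2}^2-\sigma_N,\qquad
\NN_N(u)=\PP|u_N|^2+\theta\, m_N(u).
\]
We write $m(u)$ and $\NN(u)$ for the limits as $N\to\infty$. Thus $\theta=0$ subtracts the mean of $|u|^2$, and $\theta=1$ gives the Wick square. By a \emph{solution} we mean a triple $(u,w,\dt w)$, continuous in time with values in distributions, such that $u_Nw$ and $\NN_N(u)$ converge as space-time distributions and \eqref{ZY} holds with these limits.

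For the one-dimensional Zakharov system ($\g=1$), Lebowitz, Rose, and Speer \cite{LRS} constructed the Gibbs measure and Bourgain \cite{B94b} proved its invariance. On $\T^2$ the measure lives on Sobolev spaces of negative order, below the well-posedness theory of Kishimoto \cite{Ki}, and for $\g=1$ it is not normalizable \cite{OST}. Seong \cite{Se} constructed it for $0\le\g<1$, and obtained almost sure global well-posedness and invariance for $0\le\g<\frac13$. The purpose of this paper is to give a simpler proof of these results.

\subsection{The Gibbs measure}
Let $\mu$ be the law of
\[
u_0=\sum_{n\in\Z^2}\frac{g_n}{\jb n}e^{in\cdot x},\qquad
w_0=\sum_{n\in\Z^2}\frac{h_n}{\jb n^{1-\g}}e^{in\cdot x},\qquad
w_1=\sum_{n\in\Z^2}\jb n^{\g}h_n'e^{in\cdot x}.
\]
The coefficients are standard complex Gaussians of variance one, independent except that $h_{-n}=\cj{h_n}$ and $h'_{-n}=\cj{h'_n}$; in particular, $h_0$ and $h_0'$ are standard real Gaussians. Under $\mu$, the sequence $m_N$ is an $L^2$-bounded martingale, so $m$ exists almost surely. Given $K>0$, define
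\[
Q_N=\int_{\T^2}\NN_N(u)\,w\,dx,\qquad
d\rho_N=Z_N^{-1}\ind_{\{|m_N|\le K\}}e^{-\ld Q_N}d\mu .
\]

\begin{theorem}[Construction of the Gibbs measure]\label{T1}
Let $0\le\g<1$, $K>0$, and $1\le p<\infty$. Then $Q_N$ converges in $L^p(\mu)$ to a limit $Q$. The functions $\ind_{\{|m_N|\le K\}}e^{-\ld Q_N}$ are bounded in $L^p(\mu)$ and converge there to $\ind_{\{|m|\le K\}}e^{-\ld Q}$, whose integral $Z$ is positive. Hence $\rho_N$ converges in total variation to the probability measure
\[
d\rho=Z^{-1}\ind_{\{|m|\le K\}}e^{-\ld Q}d\mu .
\]
\end{theorem}

The proof in \cite{Se} uses the Bou\'e-Dupuis variational formula. We instead integrate out $w$. This leaves a focusing Hartree weight with a Wick-ordered mass cutoff, of the type introduced by Bourgain \cite{B97}, which we control by a frequency splitting in the manner of Nelson \cite{Ne}.

\subsection{Invariant dynamics}
Fix parameters
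\begin{equation}\label{par}
\begin{gathered}
0\le\g<\tfrac13,\qquad 0<s<\tfrac13,\qquad s<\ell<1-2\g,\\
0<20\eps<\min\big(\tfrac13-\g,\ s,\ \tfrac13-s,\ \ell-s,\ 1-2\g-\ell\big),\\
b=\tfrac12+\eps,\qquad b'=\tfrac12-2\eps,\qquad \kappa=1-\g-\eps .
\end{gathered}
\end{equation}
Let $\F^a$ be the closure of the trigonometric polynomials in the norm $\sup_n\jb n^a|\ft f(n)|$. We encode $(w,\dt w)$ by $\phi=w+i\nb^{-1}\dt w$, and take the data $\uu_0=(u_0,\phi_0)$ in the separable Banach space
\[
\D=(\F^{1-\eps}+H^s)\times(\F^{\kappa}+H^\ell)\subset H^{-2\eps}\times H^{-\g-2\eps}.
\]
This space has full $\mu$-measure; see Subsection \ref{S:prob}. Write
\[
z^S=e^{it\Delta}u_0,\qquad z^W=\re\big(e^{-it\nb}\phi_0\big),\qquad
\alpha(t)=\ld\int_0^t[w(t')]\,dt'.
\]
The Bourgain spaces in the next statement are recalled in Subsection \ref{S:X}.

\begin{theorem}[Deterministic local well-posedness]\label{T2}
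Assume \eqref{par}. Let $\uu_0\in\D$, and if $\theta=1$ suppose that $m(u_0)$ exists. Then \eqref{ZY} has a solution $(u,\phi)\in C(I;\D)$ on $I=[-\dl,\dl]$, where $\dl=c(1+\|\uu_0\|_\D)^{-2/\eps}$, such that
\begin{equation}\label{class}
e^{i\alpha}u\in z^S+X_S^{s,b}(I),\qquad w\in z^W+X_W^{\ell,b}(I).
\end{equation}
On any compact interval $I\ni0$, at most one solution satisfies the first condition in \eqref{class}.
\end{theorem}

\begin{theorem}[Almost sure global well-posedness and invariance]\label{T3}
Assume \eqref{par}. There is a Borel set $\Sigma\subset\D$ with $\mu(\Sigma)=1$ such that, for data in $\Sigma$, the solution is global and satisfies \eqref{class} on every compact interval. The solution maps $\Phi(t)$ form a group of Borel bijections of $\Sigma$. For every $K>0$, $t\in\R$, and $\rho$-measurable $A\subset\Sigma$,
\[
\rho(\Phi(t)A)=\rho(A).
\]
\end{theorem}

\begin{remark}\label{R1}
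These theorems correspond to Theorems 1.5, 1.8, and 1.13 of \cite{Se}. The range of exponents there is $0<s<\frac14-\frac\g2$ and $0<\ell<1-2\g$. This range is covered: uniqueness in Theorem \ref{T2} places no condition on $w$, so one may increase $\ell$ until $\ell>s$.

The dynamical statements of \cite{Se} need two corrections. Appendix \ref{S:A} shows that they fail as printed.

(i) The class in \cite{Se} is \eqref{class} without the scalar phase $e^{i\alpha(t)}$. The phase is needed because the product $[w]z^S$ gains no regularity. If $\theta=0$ and $[w_0]=[w_1]=0$, then $\alpha=0$ and the two classes coincide.

(ii) In \cite{Se} the equation is written with $(\ld,\theta)=(1,0)$ and the measure with $(\ld,\theta)=(\frac12,1)$. Theorem \ref{T1} includes that measure, and Theorem \ref{T3} solves that equation globally for almost every datum with respect to it. For invariance, however, the equation and the measure must come from the same energy. We prove invariance for every matching pair.
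\end{remark}

We now describe the proof. Seong follows Bourgain's first order expansion \cite{B96} and estimates seven types of products, each by a case analysis in frequency or modulation. Three of them require the random tensor estimate of Deng, Nahmod, and Yue \cite{DNY}. Kaneshiro \cite{Ka} has since given a simpler proof of that estimate, but we do not need it at all. Our local theory uses only the size of the Fourier coefficients of the data. The key observation is that the resonance function
\[
k\longmapsto |n+k|^2-|n|^2\pm\jb k
\]
is uniformly convex, uniformly in $n$. Consequently, the lattice points at which it lies in a given unit interval are the vertices of at most four convex polygons. By Jarn\'ik's argument \cite{Ja}, only $O(L^{2/3})$ of them lie in a disc of radius $L$. The coefficients of $z^W$ have size about $\jb k^{\g-1}$, so they are summable over this set when $1-\g>\frac23$. Two bilinear estimates then replace all seven. Since the local theory is deterministic, globalization requires only that the $\D$-norm have finite moments.

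The idea of solving deterministically in a Fourier-Lebesgue space that carries the measure is due to Bourgain \cite{B94a,B94b}, in one dimension; see also Chapouto and Kishimoto \cite{CK}, who combine it with a gauge transformation. Lattice point arguments of Jarn\'ik type were used for bilinear Schr\"odinger estimates in \cite{DPST}. Reducing a bilinear estimate to a weighted count by the Cauchy-Schwarz inequality is a standard device; see \cite{KPV}. The globalization is Bourgain's invariant measure argument \cite{B94a}. No result of \cite{Se} is used.

\subsection{Organization of the paper}
Section \ref{S:2} contains the standard tools and two counting lemmas. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{S:3}, \ref{S:4}, and \ref{S:5}, respectively. Appendix \ref{S:A} concerns the zero frequency.

\section{Notations and preliminary lemmas}\label{S:2}

\subsection{Notations}
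Implicit constants may depend on $\ld$, $K$, and the parameters in \eqref{par}. We fix $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $L\in\{1,2,4,\dots\}$, let $P_L$ project onto $L/2<|k|\le L$, so that $\sum_LP_L=\PP$. For a square $J\subset\R^2$, let $P_J$ project onto $J\cap\Z^2$. We write $\ft u(n,\tau)$ for the space-time Fourier transform, and $S(t)=(e^{it\Delta},e^{-it\nb})$ for the linear propagator, which is isometric on $\D$.

\subsection{Fourier restriction norm method}\label{S:X}
The spaces $X_S^{r,\beta}$, $X_+^{r,\beta}$, and $X_W^{r,\beta}$ have the norms $\|\jb n^r\jb{\omega}^\beta\ft u(n,\tau)\|_{\ell^2_nL^2_\tau}$, where $\omega$ is $\tau+|n|^2$, $\tau+\jb n$, and $|\tau|-\jb n$, respectively. The restriction of such a space to a time interval $I$ carries the quotient norm. Taking real parts maps $X_+^{\ell,b}$ into $X_W^{\ell,b}$. Put
\[
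X=X_S^{s,b}\times X_+^{\ell,b},\qquad X'=X_S^{s,-b'}\times X_+^{\ell,-b'}.
\]
Multiplication by $\eta(t)$ is bounded on these spaces, and $X\subset C_b(\R;H^s\times H^\ell)$. We use the standard linear estimate \cite[Lemma 2.1]{GTV}: for $0<\dl\le1$,
\begin{equation}\label{lin}
\Big\|\eta(t/\dl)\int_0^tS(t-t')F(t')\,dt'\Big\|_X\les\dl^{1-b-b'}\|F\|_{X'}=\dl^\eps\|F\|_{X'} .
\end{equation}
Our solutions will lie in $Y=Y_S\times Y_W$, where
\[
Y_S=\eta(t)e^{it\Delta}\F^{1-\eps}+X_S^{s,b},\qquad
Y_W=\eta(t)e^{-it\nb}\F^{\kappa}+X_+^{\ell,b}.
\]
These are sums of Banach spaces. For example, $\|u\|_{Y_S}$ is the infimum of $\|f\|_{\F^{1-\eps}}+\|R\|_{X_S^{s,b}}$ over all decompositions $u=\eta e^{it\Delta}f+R$. Directly from the definitions,
\begin{equation}\label{emb}
\|\eta S(t)\uu_0\|_Y\les\|\uu_0\|_\D,\qquad Y\subset C_b(\R;\D),\qquad Y_S\subset X_S^{-2\eps,b}.
\end{equation}
On all these spaces, $\pi_N$ has norm at most one and converges strongly to the identity.

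\subsection{The Strichartz estimate}
Bourgain \cite{B93} proved that, for every $\nu>0$ and every square $J$ of side $L\ge1$,
\[
\|e^{it\Delta}P_Jf\|_{L^4([0,1]\times\T^2)}\les_\nu L^\nu\|f\|_{L^2}.
\]
By transference and summation over unit time intervals, $P_J$ maps $X_S^{0,1/2+\nu}$ into $L^4(\R\times\T^2)$ with norm $O(L^\nu)$. By Sobolev's inequality in $t$ and Bernstein's inequality in $x$, it maps $X_S^{0,1/4}$ into $L^4$ with norm $O(L^{1/2})$. Take $\nu=\eps/4$ and interpolate, with weight $9\eps$ on the second bound. This gives
\begin{equation}\label{L4}
\|P_Ju\|_{L^4(\R\times\T^2)}\les L^{5\eps}\|P_Ju\|_{X_S^{0,b'}}.
\end{equation}

\subsection{Counting estimates for lattice points}
Suppose that $a_1,\dots,a_M$ are real and that each interval of length one contains $a_j$ for at most $A$ indices $j$. Since $2b'=1-4\eps$, separating $|a_j|\le M$ from $|a_j|>M$ gives
\begin{equation}\label{sum}
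\sum_{j=1}^M\jb{a_j}^{-2b'}\les AM^{4\eps}.
\end{equation}

\begin{lemma}[Points near a convex curve]\label{L:J}
Let $F(k)=|k|^2+\zeta\cdot k\pm\jb k+\tau$, where $\zeta\in\R^2$ and $\tau\in\R$. A disc of radius $L\ge1$ contains $O(L^{2/3})$ points $k\in\Z^2$ with $0\le F(k)\le1$. Moreover,
\begin{equation}\label{J}
\sum_{k\in\Z^2}\jb{k-k_0}^{-\kappa}\jb{F(k)}^{-2b'}\les1 .
\end{equation}
Both bounds are uniform in $\zeta$, $\tau$, the center of the disc, and $k_0\in\Z^2$.
\end{lemma}

\begin{proof}
The Hessian of $\jb k$ lies between $0$ and the identity, so the Hessian of $F$ is at least the identity. Let $V$ consist of the points to be counted that lie in one of the four classes modulo $2\Z^2$. Distinct $k,k'\in V$ satisfy $|k'-k|\ge2$, and hence
\[
\nabla F(k)\cdot(k'-k)\le F(k')-F(k)-\tfrac12|k'-k|^2\le 1-2<0 .
\]
Thus every point of $V$ is a vertex of the convex hull of $V$. If $\#V\ge3$, the hull is a convex polygon with $\#V$ edges and perimeter at most $2\pi L$. Its edges, oriented counterclockwise, are distinct vectors of $\Z^2$. So $O(L^{2/3})$ of them have length at most $L^{1/3}$, and at most $2\pi L^{2/3}$ are longer. This proves the first claim.

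Since $\tau$ is arbitrary, \eqref{sum} shows that the sum of $\jb{F(k)}^{-2b'}$ over $|k-k_0|\le L$ is $O(L^{2/3+8\eps})$. As $\kappa>\frac23+8\eps$, summing over dyadic $L$ gives \eqref{J}.
\end{proof}

\begin{lemma}[Points on lines]\label{L:lines}
For $N\ge1$ and $1\le L\le8N$,
\[
\sum_{0<|k|\le L}\ \sup_{\tau\in\R}\sum_{|n|\le N}\jb{\tau+2n\cdot k}^{-2b'}\les LN^{1+9\eps}.
\]
\end{lemma}

\begin{proof}
Write $k=dk'$, with $d\in\N$ and $k'$ primitive. An interval of length one contains at most one value of the even integer $2n\cdot k$. The points $n$ giving this value lie on a line and are at least $|k'|$ apart, so there are $O(N/|k'|)$ of them. By \eqref{sum}, the inner sum is $O(N^{1+8\eps}/|k'|)$. Finally,
\[
\sum_{d\le L}\ \sum_{0<|k'|\le L/d}|k'|^{-1}\les L\log(2L)\les LN^\eps .\qedhere
\]
\end{proof}

\subsection{Gaussian estimates}\label{S:prob}
We use two classical facts. A polynomial $G$ of degree two in Gaussian variables satisfies $\|G\|_{L^p}\le(p-1)\|G\|_{L^2}$ for $p\ge2$; see \cite[Theorem I.22]{Si}. A real $\Lambda$-Lipschitz function $G$ of a standard Gaussian vector exceeds $\E G+r$ with probability at most $e^{-r^2/(2\Lambda^2)}$; see \cite{Le}.

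Under $\mu$, the coefficients $\ft u_0(n)$ and $\ft\phi_0(n)=\jb n^{\g-1}(h_n+ih_n')$, $n\in\Z^2$, are independent rotation invariant complex Gaussians. Any finite set of them has density proportional to the corresponding factors of
\begin{equation}\label{dens}
\exp\big(-\|u_0\|_{H^1}^2-\tfrac12\|\phi_0\|_{H^{1-\g}}^2\big).
\end{equation}
For $p>2/\eps$, the series $\sum_n\jb n^{-\eps p}(|g_n|^p+|h_n+ih_n'|^p)$ has finite expectation. Therefore
\begin{equation}\label{mom}
\mu(\D)=1,\qquad \int\|\uu_0\|_\D^p\,d\mu<\infty\quad\text{for all }p<\infty .
\end{equation}

\section{Construction of the Gibbs measure}\label{S:3}

In this section $0\le\g<1$. Put $a=\min(1-\g,\frac12)$ and $W_N=|u_N|^2-\sigma_N$.

\subsection{A tail estimate}
The variables $g_n\cj{g_{n'}}-\ind_{\{n=n'\}}$ are orthonormal. Also,
\[
\sum_{n'}\jb{n'}^{-2}\jb{n-n'}^{-2a}\les\jb n^{-2a}\log(2+|n|)\les\jb n^{-a}.
\]
Hence, for $1\le M\le N$,
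\[
\E\|W_N-W_M\|_{H^{-a}}^2\le2\sum_{|n|>M}\sum_{n'}\jb n^{-2}\jb{n'}^{-2}\jb{n-n'}^{-2a}\les M^{-a}.
\]
Minkowski's inequality and the moment bound of Subsection \ref{S:prob} give
\begin{equation}\label{W}
\big\|\|W_N-W_M\|_{H^{-a}}\big\|_{L^p(\mu)}\les pM^{-a/2},\qquad p\ge2 .
\end{equation}

\begin{lemma}\label{L:tail}
For all sufficiently large $r$, uniformly in $N$,
\[
\mu\big(\|W_N\|_{H^{-a}}>r,\ |m_N|\le K\big)\les\exp(-cr^{2+a}).
\]
\end{lemma}

\begin{proof}
Let $L=\min(N,\lceil r\rceil)$ and $M=\min(N,\lceil r^{6/a}\rceil)$. We claim that $\|W_N-W_M\|_{H^{-a}}\le1$ outside a set of measure $O(e^{-cr^3})$. This is trivial if $M=N$. Otherwise it follows from Chebyshev's inequality and \eqref{W}, with $p$ a small multiple of $M^{a/2}$.

Suppose that this bound holds and that $|m_N|\le K$. Since $m_N-m_M=[W_N-W_M]$,
\[
\|u_L\|_{L^2}^2\le\|u_M\|_{L^2}^2\le K+1+\sigma_M\les\log r .
\]
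Let $q=4/(1+a)$. Sobolev's inequality gives $L^{q/2}\subset H^{-a}$ and $H^{(1-a)/2}\subset L^q$. Thus
\[
\|W_N\|_{H^{-a}}\les1+\sigma_M+\|u_M\|_{L^q}^2\les r^{1-a}\log r+\|u_M-u_L\|_{L^q}^2 .
\]
For large $r$, the event $\|W_N\|_{H^{-a}}>r$ therefore forces $G:=\|u_M-u_L\|_{L^q}\ge c\sqrt r$. In particular $L<M$, so $L\ge r$.

At each point, $u_M-u_L$ is Gaussian with variance at most $\sigma_M$. Hence $\E G\les\sqrt{\log r}$. A function $v$ with frequencies $|n|>L$ satisfies $\|v\|_{L^q}\les L^{-(1+a)/2}\|v\|_{H^1}$. So $G$ is a Lipschitz function of $(g_n)$ with constant $O(r^{-(1+a)/2})$. Gaussian concentration now gives $\mu(G\ge c\sqrt r)\le\exp(-c'r^{2+a})$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Given $u$, the variable $Q_N$ is a centered Gaussian with variance $\|\NN_N(u)\|_{H^{\g-1}}^2\le\|W_N\|_{H^{-a}}^2$. Likewise, $Q_N-Q_M$ has conditional variance at most $\|W_N-W_M\|_{H^{-a}}^2$. By \eqref{W}, the sequence $Q_N$ is Cauchy in every $L^p(\mu)$. Moreover,
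\[
\E\big[\ind_{\{|m_N|\le K\}}e^{-p\ld Q_N}\big]\le
\E\Big[\ind_{\{|m_N|\le K\}}\exp\big(\tfrac12p^2\ld^2\|W_N\|_{H^{-a}}^2\big)\Big],
\]
and Lemma \ref{L:tail} bounds the right side uniformly in $N$.

Write $m=m_M+(m-m_M)$. The two summands are independent, the first has a positive density on $(-\sigma_M,\infty)$, and the second tends to zero as $M\to\infty$. Hence $m$ has no atoms and $\mu(|m|\le K)>0$. It follows that $Z>0$ and that the densities converge in measure. Being bounded in $L^{2p}(\mu)$, they converge in $L^p(\mu)$. \qed

\section{Deterministic local well-posedness}\label{S:4}

From now on we assume \eqref{par}.

\subsection{Reduced first-order system}
For $N\in\N\cup\{\infty\}$, with $\pi_\infty$ the identity, consider
\begin{equation}\label{full}
\begin{cases}
i\dt u+\Delta u=\ld\pi_N(u_N\PP w)+\ld[w]u,\\
i\dt\phi-\nb\phi=\ld\nb^{2\g-1}\NN_N(u),
\end{cases}
\qquad w=\re\phi .
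\end{equation}
For $N=\infty$ this is \eqref{ZY}. Removing the zero frequency from the coupling gives the reduced system
\begin{equation}\label{red}
\begin{cases}
i\dt u+\Delta u=\ld\pi_N(u_N\PP\re\phi),\\
i\dt\phi-\nb\phi=\ld\nb^{2\g-1}\PP|u_N|^2 .
\end{cases}
\end{equation}
We denote the flows of \eqref{full} and \eqref{red} by $\Phi_N$ and $\Psi_N$, and omit the index when $N=\infty$.

For finite $N$, both systems are closed ordinary differential equations for $\pi_Nu$ and $\pi_{2N}\phi$, and the other modes only rotate. They conserve $m_N$ because $w$ is real. The forcing in the equation for $\phi$ is therefore bounded, and both flows are global. They are related by
\begin{equation}\label{gauge}
\Phi_N(t)\uu_0=\Big(e^{-i\alpha(t)}\wt u(t),\ \wt\phi(t)+\ld\theta\,m_N(u_0)(e^{-it}-1)\Big),
\qquad(\wt u,\wt\phi)(t)=\Psi_N(t)\uu_0,
\end{equation}
where
\[
\alpha(t)=\ld\int_0^t\re\Big(e^{-it'}[\phi_0]+\ld\theta\,m_N(u_0)(e^{-it'}-1)\Big)dt'.
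\]

For $\uu=(u,\phi)$ and $\uu'=(u',\phi')$, define the real bilinear map
\[
B(\uu,\uu')=\ld\big(u\,\PP\re\phi',\ \nb^{2\g-1}\PP(u\cj{u'})\big).
\]
With $\Pi_N(u,\phi)=(\pi_Nu,\phi)$, the right side of \eqref{red} is $B_N(\uu)=\Pi_NB(\Pi_N\uu,\Pi_N\uu)$.

\begin{proposition}\label{P:B}
For functions with finitely many spatial frequencies,
\[
\|B(\uu,\uu')\|_{X'}\les\|\uu\|_Y\|\uu'\|_Y .
\]
\end{proposition}

We prove this in Subsections \ref{S:wave} and \ref{S:prod}. By density, $B$ extends to a bounded map $Y\times Y\to X'$. The extension is local in time, and it is the limit of the truncated products in our definition of a solution.

\subsection{Proof of Theorem \ref{T2}}\label{S:lwp}
We first treat the reduced system.

\begin{lemma}\label{L:loc}
Let $A\ge1$ and $\dl=cA^{-2/\eps}$. For $\|\uu_0\|_\D\le A$ and $N\le\infty$, the system \eqref{red} has a solution $\Psi_N(t)\uu_0\in S(t)\uu_0+X([-\dl,\dl])$. The following hold for $|t|\le\dl$.
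\begin{itemize}
\item[(i)] $\|\Psi_N(t)\uu_0\|_\D\le A+C$.
\item[(ii)] If $\uu_{0,j}\to\uu_0$ in this ball of $\D$ and $N_j\to\infty$ (the value $N_j=\infty$ is allowed), then $\Psi_{N_j}(t)\uu_{0,j}\to\Psi(t)\uu_0$ in $\D$, uniformly in $t$.
\item[(iii)] If $u(t)$ is the first component of $\Psi(t)\uu_0$, then $m_N(u(t))-m_N(u_0)\to0$ as $N\to\infty$, uniformly in $t$.
\end{itemize}
On any compact interval $I\ni0$, there is at most one solution in $S(t)\uu_0+X(I)$.
\end{lemma}

\begin{proof}
On the unit ball of $X$, define
\[
\Gamma_{N,\uu_0}R=-i\eta(t/\dl)\int_0^tS(t-t')B_N(\eta S\uu_0+R)(t')\,dt'.
\]
By \eqref{lin}, \eqref{emb}, and Proposition \ref{P:B}, this map takes values in the ball of radius $C\dl^\eps A^2$ and has Lipschitz constant at most $C\dl^\eps A$. For small $c$, both numbers are at most $\frac12$. The fixed point $R_{N,\uu_0}$ gives the solution $S(t)\uu_0+R_{N,\uu_0}(t)$, and (i) follows.

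Write $R=R_{\infty,\uu_0}$. Since the maps are $\frac12$-Lipschitz and $\Pi_N$ converges strongly,
\[
\|R_{N_j,\uu_{0,j}}-R\|_X\le2\|\Gamma_{N_j,\uu_{0,j}}R-\Gamma_{\infty,\uu_0}R\|_X\longrightarrow0 .
\]
This proves (ii).

For (iii), consider $G_t(v)=2\re\jb{e^{it\Delta}u_0,v}_{L^2}+\|v\|_{L^2}^2$. Since $u_0\in H^{-s}$, this function is Lipschitz on bounded sets of $H^s$, uniformly in $t$. Let $v_N$ and $v$ be the first components of $R_{N,\uu_0}$ and $R$. As $v_N=\pi_Nv_N$, conservation of $m_N$ under $\Psi_N$ says that $G_t(v_N(t))=0$. Letting $N\to\infty$ gives $G_t(v(t))=0$. Hence $m_N(u(t))-m_N(u_0)=G_t(\pi_Nv(t))\to0$ uniformly in $t$.

Finally, let two solutions $\uu,\uu'\in S(t)\uu_0+X(I)$ agree at some time, which we translate to $0$. Near that time they are restrictions of elements of $Y$. On $I'=I\cap[-\dl',\dl']$, with $\dl'\le1$, Duhamel's formula, \eqref{lin}, and Proposition \ref{P:B} give
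\[
\|\uu-\uu'\|_{X(I')}\les(\dl')^\eps\big(\|\uu\|_Y+\|\uu'\|_Y\big)\|\uu-\uu'\|_{X(I')}.
\]
For small $\dl'$, this forces $\uu=\uu'$ on $I'$. So the set of times at which the solutions agree is both open and closed in $I$.
\end{proof}

Local solutions on overlapping intervals can be joined by a partition of unity in time. The result still belongs to $S(t)\uu_0+X(I)$, because $\Psi(t_0)\uu_0-S(t_0)\uu_0\in H^s\times H^\ell$ at each restarting time $t_0$. We thus obtain a maximal solution $\Psi(t)\uu_0$. By (iii), if $m(u_0)$ exists, then $m$ exists and is constant along this solution.

Now define $\Phi(t)\uu_0$ by \eqref{gauge} with $N=\infty$. It solves \eqref{ZY} and satisfies \eqref{class}. This proves the existence part of Theorem \ref{T2}.

For uniqueness, let $(u,w)$ be a solution such that $\wt u=e^{i\alpha}u\in z^S+X_S^{s,b}(I)$. We have $\PP|u|^2=\PP|\wt u|^2$. Proposition \ref{P:B} and \eqref{lin}, applied to the wave equation, therefore show that
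\[
\wt\phi:=\PP\phi+e^{-it}[\phi_0]\in e^{-it\nb}\phi_0+X_+^{\ell,b}(I).
\]
The pair $(\wt u,\wt\phi)$ solves \eqref{red} with $N=\infty$. Indeed, multiplication by the $C^1$ function $e^{i\alpha}$ is legitimate, since each Fourier coefficient of the nonlinearity lies in $H_t^{-b'}$. Hence $(\wt u,\wt\phi)=\Psi(t)\uu_0$. In particular $\theta m(u)$ is constant. This determines $[\phi]$, then $\alpha$, and then $u$. \qed

\subsection{Multiplication by a free wave}\label{S:wave}

\begin{lemma}\label{L:A}
We have $\|u\,\PP e^{\pm it\nb}g\|_{X_S^{s,-b'}}\les\|u\|_{Y_S}\|g\|_{\F^\kappa}$.
\end{lemma}

\begin{proof}
Let $\|g\|_{\F^\kappa}=1$, and denote the product by $H$. Then
\[
|\ft H(n,\tau)|\le\sum_{k\ne0}\jb k^{-\kappa}|\ft u(n-k,\tau\mp\jb k)|.
\]
Put $U(n,\tau)=\jb n^{2s}\jb{\tau+|n|^2}^{2b}|\ft u(n,\tau)|^2$. By the Cauchy-Schwarz inequality,
\begin{align*}
\jb n^{2s}|\ft H(n,\tau)|^2\le{}&
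\bigg(\sum_k\frac{\jb n^{2s}}{\jb k^\kappa\jb{n-k}^{2s}}\big\langle\tau\mp\jb k+|n-k|^2\big\rangle^{-2b}\bigg)\\
&\times\sum_{k\ne0}\jb k^{-\kappa}U(n-k,\tau\mp\jb k).
\end{align*}
Since $2s<\kappa$, separating the cases $\jb k\le\jb{n-k}$ and $\jb k>\jb{n-k}$ gives
\[
\frac{\jb n^{2s}}{\jb k^\kappa\jb{n-k}^{2s}}\les\jb k^{-\kappa}+\jb{n-k}^{-\kappa}.
\]
So the first factor is bounded, by \eqref{J} with $k_0=0$ and $k_0=n$. Multiply by $\jb{\tau+|n|^2}^{-2b'}$, sum in $n$, integrate in $\tau$, and change variables. We obtain
\begin{equation}\label{key}
\begin{gathered}
\|H\|_{X_S^{s,-b'}}^2\les\sum_n\int_\R U(n,\tau)\Theta(n,\tau)\,d\tau,\\
\Theta(n,\tau)=\sum_{k\ne0}\jb k^{-\kappa}\big\langle\tau\pm\jb k+|n+k|^2\big\rangle^{-2b'} .
\end{gathered}
\end{equation}
By \eqref{J} again, $\Theta\les1$. This proves the estimate for $u\in X_S^{s,b}$.

It remains to consider $u=\eta e^{it\Delta}f$ with $\|f\|_{\F^{1-\eps}}=1$. With $\omega=\tau+|n|^2$, we have
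\[
U\le\jb n^{2s-2+2\eps}\jb\omega^{2b}|\ft\eta(\omega)|^2,\qquad
\Theta\les\jb\omega\sum_{k\ne0}\jb k^{-2/3}\big\langle|k|^2+2n\cdot k\pm\jb k\big\rangle^{-2b'} .
\]
As $\ft\eta$ decays rapidly, \eqref{key} is bounded by a constant times
\[
\sum_n\sum_{k\ne0}\jb n^{2s-2+2\eps}\jb k^{-2/3}\big\langle|k|^2+2n\cdot k\pm\jb k\big\rangle^{-2b'} .
\]
Consider the dyadic block $N/2<\jb n\le N$, $L/2<|k|\le L$. If $L\le8N$, it contributes $O(N^{2s-1+11\eps}L^{1/3})$ by Lemma \ref{L:lines}. If $L\ge16N$, then $|k|^2+2n\cdot k\pm\jb k\ge\frac12|k|^2$, so it contributes $O(N^{2s+2\eps}L^{-2/3+8\eps})$. The sum over $L$ is therefore $O(N^{2s-2/3+11\eps})$, which is summable in $N$ by \eqref{par}.
\end{proof}

\subsection{The product of two Schr\"odinger components}\label{S:prod}

\begin{lemma}\label{L:B}
For $0\le r\le s$, we have $\|\PP(u\cj v)\|_{L^2_tH^{-r-12\eps}}\les\|u\|_{Y_S}\|v\|_{X_S^{-r,b'}}$.
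\end{lemma}

\begin{proof}
Let $\|v\|_{X_S^{-r,b'}}=1$. It suffices to show that $\|P_L(u\cj v)\|_{L^2_{t,x}}\les L^{r+11\eps}\|u\|_{Y_S}$.

First let $u\in X_S^{s,b}$. Tile the plane by squares $J$ of side $L$, and let $J^*$ be the concentric square of side $3L$. For $n\in J$ and $n'\in J^*$, we have $\jb{n'}\les L\jb n$. Hence, by \eqref{L4} and the Cauchy-Schwarz inequality in $J$,
\begin{align*}
\|P_L(u\cj v)\|_{L^2_{t,x}}&\le\sum_J\|P_Ju\|_{L^4}\|P_{J^*}v\|_{L^4}\\
&\les L^{r+10\eps}\sum_J\|P_Ju\|_{X_S^{r,b'}}\|P_{J^*}v\|_{X_S^{-r,b'}}\les L^{r+10\eps}\|u\|_{X_S^{s,b}} .
\end{align*}

Next let $u=\eta e^{it\Delta}f$ with $\|f\|_{\F^{1-\eps}}=1$. Since $\|\pi_Lf\|_{L^2}\les L^\eps$, the estimate \eqref{L4} gives
\[
\|P_L(\pi_Lu\cdot\cj v)\|_{L^2_{t,x}}\le\|\pi_Lu\|_{L^4}\|\pi_{2L}v\|_{L^4}\les L^{r+11\eps}.
\]
For the high frequencies we discard the bounded factor $\eta$, and set $H=\cj v\,e^{it\Delta}(f-\pi_Lf)$. Then
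\[
\ft H(k,\tau)=\sum_{|n|>L}\ft f(n)\,\cj{\ft v(n-k,-\tau-|n|^2)} .
\]
In this sum the modulation of $v$ is $|k|^2-2n\cdot k-\tau$, and $\jb{n-k}\les\jb n$ when $|k|\le L$. The Cauchy-Schwarz inequality in $n$ therefore yields
\[
\int_\R|\ft H(k,\tau)|^2d\tau\les\sup_\tau\sum_{|n|>L}\jb n^{2r-2+2\eps}\jb{\tau+2n\cdot k}^{-2b'} .
\]
We sum over $0<|k|\le L$ and apply Lemma \ref{L:lines} to each dyadic block in $n$:
\[
\|P_LH\|_{L^2_{t,x}}^2\les\sum_{N\ge L\text{ dyadic}}LN^{2r-1+11\eps}\les L^{2r+11\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:B}]
Write $\phi'=\eta e^{-it\nb}g+V$, with $g\in\F^\kappa$ and $V\in X_+^{\ell,b}\subset L^2_tH^\ell$. The contribution of $g$ to the first component of $B$ is bounded by Lemma \ref{L:A}, applied to $g$ and $\cj g$. For the contribution of $V$, we use duality and Lemma \ref{L:B} with $r=s$. Since $s+12\eps\le\ell$,
\[
\Big|\iint u\,(\PP\re V)\,\cj v\,dx\,dt\Big|=\Big|\iint(\re V)\,\PP(u\cj v)\,dx\,dt\Big|
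\les\|V\|_{L^2_tH^\ell}\|u\|_{Y_S}\|v\|_{X_S^{-s,b'}} .
\]
For the second component, we use Lemma \ref{L:B} with $r=2\eps$, together with \eqref{emb}. Since $\ell+2\g-1\le-14\eps$,
\[
\|\nb^{2\g-1}\PP(u\cj{u'})\|_{X_+^{\ell,-b'}}\le\|\PP(u\cj{u'})\|_{L^2_tH^{-14\eps}}\les\|u\|_{Y_S}\|u'\|_{Y_S}.\qedhere
\]
\end{proof}

\section{Global well-posedness and invariance}\label{S:5}

\subsection{The truncated system}

\begin{lemma}\label{L:inv}
For finite $N$, the flow $\Phi_N$ preserves $\rho_N$.
\end{lemma}

\begin{proof}
Let $a_n=\ft u(n)$ for $|n|\le N$ and $c_k=\ft\phi(k)$ for $|k|\le2N$. Put
\[
E_N=\|\pi_Nu\|_{H^1}^2+\tfrac12\|\pi_{2N}\phi\|_{H^{1-\g}}^2+\ld Q_N .
\]
For these modes, \eqref{full} reads
\[
i\dot a_n=\frac{\partial E_N}{\partial\cj{a_n}}+\big(\ld(1-\theta)\re c_0-1\big)a_n,\qquad
i\dot c_k=2\jb k^{2\g-1}\frac{\partial E_N}{\partial\cj{c_k}} .
\]
This vector field is the sum of a Hamiltonian field for $E_N$ and a common rotation of the $a_n$, at a speed independent of the $a_n$. Both are divergence free, and both conserve $E_N$ and $m_N$. By Liouville's theorem, the flow preserves $\ind_{\{|m_N|\le K\}}e^{-E_N}da\,dc$. By \eqref{dens}, this is a multiple of the law of the low modes under $\rho_N$.

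The remaining modes are independent of the low modes and of each other, and their laws are rotation invariant. The flow multiplies them by unimodular factors that depend only on $t$ and the low modes. Fubini's theorem completes the proof.
\end{proof}

\subsection{Almost sure global well-posedness}
Let $\D_T$ be the set of data for which $\Psi(t)\uu_0$ exists on $[-T,T]$.

\begin{lemma}\label{L:it}
The set $\D_T$ is open. For $|t|\le T$, the map $\Psi(t)$ is continuous on $\D_T$, and $\Psi_N(t)\to\Psi(t)$ pointwise there. If $\uu_0\in\D\setminus\D_T$, then $\sup_{|t|\le T}\|\Psi_N(t)\uu_0\|_\D\to\infty$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $\uu_0\in\D_T$, apply Lemma \ref{L:loc}(ii) finitely many times with $A=1+\sup_{|t|\le T}\|\Psi(t)\uu_0\|_\D$. This proves the first two sentences.

Suppose next that $\sup_{|t|\le T}\|\Psi_N(t)\uu_0\|_\D\le A$ along a subsequence, where $A\ge1$. By Lemma \ref{L:loc}(ii), $\Psi(t)\uu_0$ exists on $[-\dl,\dl]$ and is the limit of this subsequence. In particular its norm is at most $A$ on $[-\dl,\dl]\cap[-T,T]$. We can repeat the argument with the same $\dl$ until $[-T,T]$ is covered. Thus $\uu_0\in\D_T$.
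\end{proof}

Fix $T$. Let $A$ be large, and let $\dl=cA^{-2/\eps}$ and $C$ be as in Lemma \ref{L:loc}. Define
\[
\Omega_{N,A}=\Big\{\uu_0:\sup_{|t|\le T}\|\Psi_N(t)\uu_0\|_\D>A+C\Big\}.
\]
If $\uu_0\in\Omega_{N,A}$, then Lemma \ref{L:loc}(i) shows that $\|\Psi_N(j\dl)\uu_0\|_\D>A$ for some integer $|j|\le T/\dl$. If also $|m_N(u_0)|\le K$, then \eqref{gauge} gives $\|\Phi_N(j\dl)\uu_0\|_\D>A-2|\ld|K\ge A/2$. The densities $d\rho_N/d\mu$ are bounded in $L^2(\mu)$ by Theorem \ref{T1}. Hence, by Lemma \ref{L:inv} and \eqref{mom},
\[
\rho_N(\Omega_{N,A})\les(1+T)A^{2/\eps}\,\mu\big(\|\uu_0\|_\D>A/2\big)^{1/2}\les(1+T)A^{-1}.
\]
By Lemma \ref{L:it}, $\D\setminus\D_T\subset\liminf_N\Omega_{N,A}$. Fatou's lemma and convergence in total variation now give
\[
\rho(\D\setminus\D_T)\le\liminf_{N\to\infty}\rho(\Omega_{N,A})=\liminf_{N\to\infty}\rho_N(\Omega_{N,A})\les(1+T)A^{-1}.
\]
Letting $A\to\infty$, we get $\rho(\D_T)=1$. Set
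\[
\Sigma=\{\uu_0\in\D:m(u_0)\text{ exists}\}\cap\bigcap_{T\in\N}\D_T .
\]
This Borel set does not depend on $K$, and $\rho(\Sigma)=1$. Since $\rho$ is equivalent to $\mu$ on $\{|m|\le K\}$ and $K$ is arbitrary, $\mu(\Sigma)=1$.

For $\uu_0\in\Sigma$, formula \eqref{gauge} gives a global solution satisfying \eqref{class} on every compact interval. The maps $\Phi(t)$ are Borel by Lemma \ref{L:it}. Conservation of $m$ and uniqueness show that they map $\Sigma$ to itself and form a group.

\subsection{Invariance of the Gibbs measure}
Let $G$ be bounded and continuous on $\D$. By Lemma \ref{L:inv},
\[
\int G\circ\Phi_N(t)\,d\rho_N=\int G\,d\rho_N .
\]
By convergence in total variation, we may replace $\rho_N$ by $\rho$ on both sides, with an error tending to zero. By Lemma \ref{L:it} and \eqref{gauge}, $\Phi_N(t)\to\Phi(t)$ pointwise on $\Sigma$. Dominated convergence gives $\int G\circ\Phi(t)\,d\rho=\int G\,d\rho$. Thus $\Phi(t)$ preserves $\rho$ for every $t$. Since $\Phi(t)A=\Phi(-t)^{-1}A$ for $A\subset\Sigma$, Theorem \ref{T3} follows. \qed

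\appendix
\section{The zero frequency}\label{S:A}

We show that the two corrections in Remark \ref{R1} are needed. Let $\ld\ne0$.

\smallskip\noindent
\emph{The phase cannot be omitted.} For $\mu$-almost every datum, no solution satisfies $u\in z^S+X_S^{s,b}([-\dl,\dl])$ with $s>0$, $b>\frac12$, and $\dl>0$. To see this, suppose that there is one. By decreasing $s$ and $b$, we may assume \eqref{par}, with the parameters taken from a fixed countable set.

As in the uniqueness argument of Subsection \ref{S:lwp}, $\PP\phi$ is locally the restriction of an element of $Y_W$. Hence $u\PP w\in X_S^{s,-b'}$ locally in time. Also $[w](u-z^S)\in L^2_tH^s$. The Duhamel integral of the remaining term $\ld[w]z^S$ equals $-i\alpha(t)z^S(t)$, which must therefore belong to $H^s$. Almost surely $u_0\notin L^2$. So $\alpha$ vanishes near $0$, and $[w_0]=0$. This event has probability zero.

\smallskip\noindent
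\emph{The renormalizations must match.} Let $\rho$ be the measure with $\theta=1$. Given the other variables, $[w]$ is Gaussian with mean $-\ld m(u)$. Thus $G=m(u)[w]$ satisfies
\[
\int G\,d\rho=-\ld\int m^2\,d\rho\ne0 .
\]
The flow with $\theta=0$, for any coupling constant, conserves $m$ and has $[w(t)]=[w_0]\cos t+[w_1]\sin t$. Hence $G\circ\Phi(\pi)=-G$, and this flow does not preserve $\rho$.

\begin{thebibliography}{99}

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B94a} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{B94b} J.~Bourgain, \emph{On the Cauchy and invariant measure problem for the periodic Zakharov system}, Duke Math. J. 76 (1994), 175--202.

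\bibitem{B96} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{B97} J.~Bourgain, \emph{Invariant measures for the Gross-Piatevskii equation}, J. Math. Pures Appl. 76 (1997), 649--702.

\bibitem{CK} A.~Chapouto, N.~Kishimoto, \emph{Invariance of the Gibbs measures for periodic generalized Korteweg-de Vries equations}, arXiv:2104.07382.

\bibitem{DNY} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022), 539--686.

\bibitem{DPST} D.~De Silva, N.~Pavlovi\'c, G.~Staffilani, N.~Tzirakis, \emph{Global well-posedness for a periodic nonlinear Schr\"odinger equation in 1D and 2D}, arXiv:math/0602560.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi, G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

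\bibitem{Ja} V.~Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.

\bibitem{Ka} C.~Kaneshiro, \emph{A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue}, arXiv:2512.02250.

\bibitem{KPV} C.~Kenig, G.~Ponce, L.~Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{Ki} N.~Kishimoto, \emph{Local well-posedness for the Zakharov system on the multidimensional torus}, J. Anal. Math. 119 (2013), 213--253.

\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Statist. Phys. 50 (1988), 657--687.

\bibitem{Le} M.~Ledoux, \emph{The concentration of measure phenomenon}, Math. Surveys Monogr. 89, Amer. Math. Soc., 2001.

\bibitem{Ne} E.~Nelson, \emph{A quartic interaction in two dimensions}, in: Mathematical Theory of Elementary Particles, MIT Press, 1966, 69--73.

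\bibitem{OST} T.~Oh, K.~Seong, L.~Tolomeo, \emph{A remark on Gibbs measures with log-correlated Gaussian fields}, Forum Math. Sigma 12 (2024), e50.

\bibitem{Se} K.~Seong, \emph{Invariant Gibbs dynamics for the two-dimensional Zakharov-Yukawa system}, arXiv:2111.11195.

\bibitem{Si} B.~Simon, \emph{The $P(\varphi)_2$ Euclidean (quantum) field theory}, Princeton Univ. Press, 1974.

\end{thebibliography}

\end{document}
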